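\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\K}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Gr}{\mathcal{G}r}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\tri}{\Delta}
\newcommand{\edge}[1]{\overset{#1}{\longrightarrow}}

\begin{document}

\title{Hives and convolution fibres by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kamnitzer showed that valuations of determinants give a bijection between
hives and the components of the variety of triangles with given side lengths
in the affine Grassmannian of $GL_n$. We give a short self-contained proof.
A hive prescribes one condition on each entry of an $n \times n$ matrix, and
these conditions can be solved one entry at a time. The three-term Pl\"ucker
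relation shows that the solutions are triangles. The proof uses neither MV
cycles nor the geometric Satake correspondence, and it does not require a
count of hives or of components.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Triangles in the affine Grassmannian}
Put $G = GL_n$, $\cO = \C[[t]]$ and $\K = \C((t))$. We view the
\textbf{affine Grassmannian} $\Gr = G(\cO) \backslash G(\K)$ as the set of
$\cO$-lattices in $\K^n$, the coset $[g]$ being the span of the rows of $g$.
Put $L_0 = \cO^n$. For a weakly decreasing $\lambda \in \Z^n$, the notation
$L \edge{\lambda} L'$ means that $L$ has a basis $v_1, \dots, v_n$ such that
$t^{\lambda_1} v_1, \dots, t^{\lambda_n} v_n$ is a basis of $L'$.

Fix weakly decreasing $\lambda, \mu, \chi \in \Z^n$. The
\textbf{variety of triangles} with these side lengths is
\[
\Gr_{\lambda\mu\chi} := \{ (L_1, L_2, L_3) \in \Gr^3 :
L_0 \edge{\lambda} L_1 \edge{\mu} L_2 \edge{\chi} L_3 = L_0 \}.
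\]
Holding $L_2$ fixed gives a fibre of the convolution morphism. These varieties
are of interest because, by the geometric Satake correspondence \cite{MV},
their top-dimensional components index a basis of the space of invariants
$(V_\lambda \otimes V_\mu \otimes V_\chi)^G$.

\subsection{Hives} \label{se:hives}
Let $\tri_m$ be the set of triples of non-negative integers with sum $m$. If
$q$ is such a triple and $x \in \{1,2,3\}$, we write $q[x]$ for the result of
adding $1$ to the coordinate $q_x$. We abbreviate $q[x][y]$ to $q[xy]$.

A \textbf{hive} is a function $F : \tri_n \to \Z$ which satisfies the
\textbf{rhombus inequalities}
\begin{equation} \label{eq:rhombus}
F_{u[xx]} + F_{u[yz]} \ge F_{u[xy]} + F_{u[xz]}
\qquad \text{for } u \in \tri_{n-2},\ \{x,y,z\} = \{1,2,3\}.
\end{equation}
Hives are taken up to an additive constant, which we fix by $F_{0,0,n} = 0$.
The hive has \textbf{boundary} $\lambda, \mu, \chi$ if, for $r = 1, \dots, n$,
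\begin{equation} \label{eq:boundary}
\begin{aligned}
\lambda_r &= F_{n-r+1,\,0,\,r-1} - F_{n-r,\,0,\,r}, \\
\mu_r &= F_{r-1,\,n-r+1,\,0} - F_{r,\,n-r,\,0}, \\
\chi_r &= F_{0,\,r-1,\,n-r+1} - F_{0,\,r,\,n-r}.
\end{aligned}
\end{equation}
These signs suit valuations, and they are the signs with which the hive
conditions are verified in \cite[Section 3.1]{K}. Replacing $F$ by $-F$ gives
the concave hives of \cite{KTW} and of the introduction to \cite{K}.

Only finitely many hives have a given boundary. Indeed, by \eqref{eq:rhombus}
the differences $\delta_q = F_{q[2]} - F_{q[1]}$ satisfy
$\delta_{u[1]} \le \delta_{u[3]} \le \delta_{u[2]}$, so by induction on $q_3$
they all lie between $\mu_n$ and $\mu_1$.

\subsection{Statement of the main result}
For $(i,j,k) \in \tri_n$, let $\xi_{ijk}$ span the copy of the determinant
representation in
$\Lambda^i \C^n \otimes \Lambda^j \C^n \otimes \Lambda^k \C^n$. Following a
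suggestion of Speyer (compare \cite{S}), Kamnitzer \cite{K} introduced the
constructible function $H : \Gr_{\lambda\mu\chi} \to \Z^{\tri_n}$ given by
\[
H_{ijk}([g_1],[g_2],[g_3]) := \val \big( (g_1,g_2,g_3) \cdot \xi_{ijk} \big).
\]
Here the valuation of a vector is the least valuation of its coordinates. The
\textbf{generic value} of $H$ on an irreducible component is the value it
takes on a dense open subset. We will prove the following form of
\cite[Theorem 1.4]{K}.

\begin{Theorem} \label{th:main}
Every value of $H$ is a hive with boundary $\lambda, \mu, \chi$. Taking the
generic value of $H$ is a bijection from the irreducible components of
$\Gr_{\lambda\mu\chi}$ to the hives with this boundary. The component with
generic value $F$ is the closure of $H^{-1}(F)$.
\end{Theorem}

Kamnitzer's proof identifies the components with MV cycles \cite{A}, describes
these by tropical Pl\"ucker relations \cite{K1}, and obtains the rhombus
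inequalities with the help of their crystal structure \cite{K2}. Surjectivity
comes from a count, which combines geometric Satake, the equidimensionality
theorem of Haines \cite{H}, and the hive form of the Littlewood--Richardson
rule \cite{KTW}. Goncharov and Shen \cite{GS} gave a second proof, which
extends to all polygons and to other groups. It is based on positive
structures on configurations of flags, and it also ends with a count.

The proof below uses none of these results. To a hive $F$ we attach a set
$Z_F$ of matrices, whose rows are bases of the vertex $L_1$. These sets are
disjoint and irreducible, they all have the same dimension, and their union
is dense. So their closures give the components.

Several ingredients have appeared before. The determinants $\omega_p$ used
below are the coordinates of Fock and Goncharov \cite{FG}. The idea of
obtaining a component by prescribing their valuations, with the rhombus
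inequalities acting as integrality conditions, is due to Goncharov and Shen;
see also Le \cite{L}. The description of $H$ in Section \ref{se:fun} is in
Le--O'Dorney \cite{LO}. Appleby and Whitehead \cite{AW} proved by linear
algebra that every triangle gives a hive. Minors on consecutive columns occur
already in \cite{K}, and recovering a matrix from such minors is familiar in
total positivity \cite{FZ}. Finding components by exhibiting irreducible
pieces of equal dimension goes back at least to Spaltenstein \cite{Sp}; see
van Leeuwen \cite{vL} for the related description by Littlewood--Richardson
tableaux. Our contribution is the general position argument of
Lemma \ref{th:generic} and the system of conditions in
Section \ref{se:system}, which together replace both the MV cycles and the
count.

\section{Background}

\subsection{The function $H$ and determinants} \label{se:fun}
By Laplace expansion, the coordinates of $(g_1,g_2,g_3) \cdot \xi_{ijk}$ are,
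up to non-zero complex scalars, the determinants formed from $i$ rows of
$g_1$, $j$ rows of $g_2$ and $k$ rows of $g_3$. By multilinearity,
\emph{$H_{ijk}$ is the least valuation of a determinant formed from $i$
vectors of $L_1$, $j$ vectors of $L_2$ and $k$ vectors of $L_3$}, and the
minimum is attained on vectors taken from any given bases of the three
lattices. In particular, $H$ is invariant under the right action of $G(\cO)$.

Choose a basis $(v_r)$ of $L_1$ such that $(t^{\mu_r} v_r)$ is a basis of
$L_2$. Using these bases we find
$H_{r,n-r,0} = H_{n,0,0} + \mu_{r+1} + \dots + \mu_n$. The other two sides are
the same up to rotation. Hence $H$ satisfies \eqref{eq:boundary}, and
$H_{0,0,n} = 0$ because $L_3 = L_0$.

\subsection{The fibre and a variety of matrices} \label{se:reduce}
Let $e_1, \dots, e_n$ be the standard basis of $\K^n$, and put
$\nu = (-\chi_n, \dots, -\chi_1)$. From now on we fix the vertices
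$L_2 = \bigoplus_m t^{\nu_m} \cO e_m$ and $L_3 = L_0$, together with their
oppositely ordered bases
\[
(b_1, \dots, b_n) = (t^{\nu_n} e_n, \dots, t^{\nu_1} e_1), \qquad
(c_1, \dots, c_n) = (e_1, \dots, e_n).
\]
Let $R$ be the vector space of matrices $s$ with $L_2 s \subset L_2$ and
$L_3 s \subset L_3$. The stabilizer $S = R \cap G(\cO)$ of the two lattices is
open in $R$, so it is irreducible. Put
\[
X := \{ L \in \Gr : L_3 \edge{\lambda} L \edge{\mu} L_2 \}, \qquad
Y := \{ g \in G(\K) : [g] \in X \}.
\]
Thus $X$ is the fibre of the convolution morphism. For $g \in Y$ we write
$H(g) = H([g], L_2, L_3)$. The group $G(\cO) \times S$ acts on $Y$ by
$g \mapsto h g s^{-1}$, and this action preserves $H$.

As usual, topological terms refer to truncations modulo a high power of $t$.
For $Y$ this means the following. We have $Y \subset t^{\lambda_n} M_n(\cO)$,
and we will consider finitely many conditions on the valuations of minors of
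matrices in this space. Fix $N > \lambda_1$ so large that these conditions
depend only on the matrix modulo $t^N$, and regard $Y$ as a variety by
reducing modulo $t^N$. It is then an open subset of the vector bundle over $X$
with fibre $(L / t^N L_0)^n$ at $L$.

Consider the maps
\begin{equation} \label{eq:zigzag}
Y \longrightarrow X \longleftarrow X \times G(\cO)
\longrightarrow \Gr_{\lambda\mu\chi},
\end{equation}
the last being $(L,h) \mapsto (Lh, L_2 h, L_0)$. This last map is a base change
of the smooth orbit map $G(\cO) \to S \backslash G(\cO)$. So all three maps are
open surjections with irreducible fibres. For such a map, taking preimages
commutes with closure and gives a bijection on irreducible components. The
three maps respect $H$, so it suffices to prove Theorem \ref{th:main} with $Y$
in place of $\Gr_{\lambda\mu\chi}$.

\subsection{The Pl\"ucker relation}
Let $g \in M_n(\K)$ have rows $a_1, \dots, a_n$, and let $L_1$ be their
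$\cO$-span. For a triple $p = (i,j,k)$ with sum at most $n$, put
\[
\omega_p := a_1 \wedge \dots \wedge a_i \wedge b_1 \wedge \dots \wedge b_j
\wedge c_1 \wedge \dots \wedge c_k .
\]
Identifying $\Lambda^n \K^n$ with $\K$, we define
\[
D_p(g) := \val \omega_p \quad (p \in \tri_n), \qquad
\phi_q(v) := \omega_q \wedge v \quad (q \in \tri_{n-1},\ v \in \K^n).
\]
If $v_1, \dots, v_n$ are the chosen generators of $L_x$, that is, the $a$'s,
$b$'s or $c$'s, then
\begin{equation} \label{eq:tri}
\phi_q(v_r) = 0 \ \text{ for } r \le q_x, \qquad
\phi_q(v_{q_x+1}) = \pm\, \omega_{q[x]}.
\end{equation}
For $u = (i,j,k) \in \tri_{n-2}$, $v \in \K^n$ and $\{x,y,z\} = \{1,2,3\}$, we
have
\begin{equation} \label{eq:plucker}
\omega_{u[yz]}\, \phi_{u[x]}(v) \pm \omega_{u[xz]}\, \phi_{u[y]}(v)
\pm \omega_{u[xy]}\, \phi_{u[z]}(v) = 0 .
\end{equation}
This is trivial if $\omega_u = 0$. Otherwise it is the Pl\"ucker relation for
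the four vectors $a_{i+1}, b_{j+1}, c_{k+1}, v$ in the two-dimensional quotient
of $\K^n$ by the factors of $\omega_u$.

\section{Proof of the main result}

\subsection{From triangles to hives}
We first show that the determinants $\omega_p$ compute $H$ in general
position.

\begin{Lemma} \label{th:generic}
On a dense subset of every $G(\cO) \times S$ orbit in $Y$, we have $D = H$.
\end{Lemma}

\begin{proof}
Fix $g \in Y$ and $p = (i,j,k) \in \tri_n$. For $(h,s)$ in the vector space
$M_n(\cO) \times R$, let $f_p(h,s)$ be the determinant formed from the first
$i$ rows of $hg$ and the vectors $b_1 s, \dots, b_j s, c_1 s, \dots, c_k s$.
Then $\val f_p(h,s) \ge H_p(g)$. We claim that equality holds for some $h$ and
$s$, which need not be invertible.

The minimum $H_p(g)$ is attained on some $i$ rows of $g$ and some vectors
$b_{\beta_1}, \dots, b_{\beta_j}$, $c_{\gamma_1}, \dots, c_{\gamma_k}$ with
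increasing indices. Thus $\beta_r \ge r$ and $\gamma_r \ge r$. Let $h$ move
those rows of $g$ to the top. The vectors
$c_1, \dots, c_k, e_{k+1}, \dots, e_{k+i}, b_j, \dots, b_1$ form a basis of
$\K^n$, so we may define $s$ by
\[
c_r \mapsto c_{\gamma_r} \ \ (r \le k), \qquad
e_m \mapsto 0 \ \ (k < m \le k+i), \qquad
b_r \mapsto b_{\beta_r} \ \ (r \le j).
\]
For each $m$, the map $s$ either kills $e_m$, or sends $e_m$ to $e_l$ with
$l \ge m$, or sends $t^{\nu_m} e_m$ to $t^{\nu_l} e_l$ with $l \le m$. Since
$\nu$ is weakly decreasing, in each case $e_m s \in L_3$ and
$t^{\nu_m} e_m s \in L_2$. So $s \in R$, which proves the claim.

The coefficient of $t^{H_p(g)}$ in $f_p$ is therefore a non-zero polynomial
function on $M_n(\cO) \times R$. On a dense open subset of $G(\cO) \times S$,
none of these finitely many polynomials vanishes. There
$D_p(h g s^{-1}) = \val \big( f_p(h,s) / \det s \big) = H_p(g)$ for all $p$.
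\end{proof}

\begin{Proposition} \label{th:isahive}
For every $g \in Y$, $H(g)$ is a hive with boundary $\lambda, \mu, \chi$.
\end{Proposition}

\begin{proof}
The boundary was computed in Section \ref{se:fun}. By Lemma \ref{th:generic}
we may assume that $D(g) = H(g)$. In \eqref{eq:plucker}, take $v$ to be the
$(u_x+2)$th basis vector of $L_x$. The first term then has valuation
$H_{u[yz]} + H_{u[xx]}$. Each of the other two has valuation at least
$H_{u[xy]} + H_{u[xz]}$, by Section \ref{se:fun}. This gives
\eqref{eq:rhombus}.
\end{proof}

\subsection{From hives to triangles} \label{se:system}
Let $F$ be a hive with boundary $\lambda, \mu, \chi$, and consider the locally
closed set
\[
Z_F := \{ g \in Y : D(g) = F \}.
\]
We will describe $Z_F$ by one condition for each matrix entry $g_{rm}$. Put
$i = \min(r,m)$ and $q = (i-1,\, n-m,\, m-i)$. The condition is
\begin{equation} \tag{$C_{rm}$}
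\val \phi_q(a_r) \ge F_{q[1]}, \quad \text{with equality if } r \le m.
\end{equation}
Up to sign and a fixed power of $t$, $\phi_q(a_r)$ is the minor of $g$ on the
rows $1, \dots, i-1, r$ and the columns $m-i+1, \dots, m$. Its lower right
entry is $g_{rm}$.

For $r \le m$, the condition says that $D(g)$ and $F$ agree at
$(r, n-m, m-r)$. At the remaining points of $\tri_n$ they agree for every $g$,
since
\begin{equation} \label{eq:bottom}
D_{0,n-k,k}(g) = \nu_{k+1} + \dots + \nu_n = F_{0,n-k,k}.
\end{equation}
So the conditions with $r \le m$ together say that $D(g) = F$.

\begin{Proposition} \label{th:equations}
A matrix $g \in M_n(\K)$ lies in $Z_F$ if and only if it satisfies all the
conditions $(C_{rm})$.
\end{Proposition}

\begin{proof}
Let $g \in Z_F$ and $r > m$. Then $q[1] = (m, n-m, 0)$ is a boundary point, so
$\val \phi_q(a_r) \ge H_{q[1]}(g) = F_{q[1]}$, as required.

Conversely, suppose that the conditions hold. Then $D(g) = F$, and in
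particular $g$ is invertible. We must show that $L_1 = [g]$ lies in $X$. We
claim that
\begin{equation} \label{eq:integral}
\val \phi_q(v) \ge F_{q[x]} \qquad
\text{for all } x \in \{1,2,3\},\ v \in L_x,\ q \in \tri_{n-1}.
\end{equation}
For $x = 1$, this holds on the side $q_3 = 0$, by \eqref{eq:tri} and the
conditions with $r \ge m$. For $x = 2, 3$, it holds on the side $q_1 = 0$,
since there $\phi_q$ kills all the basis vectors of $L_x$ but one, which it
sends to $\pm \omega_{q[x]}$. So for each $x$ there is a $z \ne x$ such that
\eqref{eq:integral} holds when $q_z = 0$, and we induct on $q_z$. If
$q = u[z]$, then \eqref{eq:plucker}, the induction hypothesis and
\eqref{eq:rhombus} give
\[
F_{u[xy]} + \val \phi_q(v)
\ge \min \big( F_{u[yz]} + F_{u[xx]},\ F_{u[xz]} + F_{u[xy]} \big)
= F_{u[xz]} + F_{u[xy]}.
\]
Since $u[xz] = q[x]$, this proves \eqref{eq:integral}.

Now let $(x,y)$ be $(1,2)$ or $(3,1)$. Let $q^r \in \tri_{n-1}$ be the point
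with $q^r_x = r-1$ and $q^r_y = n-r$, and put
$\Phi = (\phi_{q^1}, \dots, \phi_{q^n}) : \K^n \to \K^n$. Evaluate the forms
$t^{-F_{q^r[x]}} \phi_{q^r}$ on the basis of $L_x$. The resulting matrix has
entries in $\cO$ by \eqref{eq:integral}, and it is triangular with units on
the diagonal by \eqref{eq:tri}. The same holds with $y$ in place of $x$, after
reversing the order of the basis. Hence $\Phi$ is invertible and
\[
\Phi(L_x) = \bigoplus_r t^{F_{q^r[x]}} \cO, \qquad
\Phi(L_y) = \bigoplus_r t^{F_{q^r[y]}} \cO .
\]
By \eqref{eq:boundary}, the difference $F_{q^r[y]} - F_{q^r[x]}$ is $\mu_r$ in
the first case and $\lambda_r$ in the second. So $L_1 \edge{\mu} L_2$ and
$L_3 \edge{\lambda} L_1$.
\end{proof}

\begin{Proposition} \label{th:irreducible}
$Z_F$ is non-empty and irreducible. Its dimension is
\[
n^2 N - \sum_{m=1}^n \big( m \lambda_m + (n-m)(\nu_m - \mu_m) \big),
\]
which does not depend on $F$.
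\end{Proposition}

\begin{proof}
Choose the entries of $g$ row by row, from left to right. Apart from $g_{rm}$,
the expression $\phi_q(a_r)$ in $(C_{rm})$ involves only earlier entries. It is
an affine function of $g_{rm}$ with leading coefficient
$\phi_q(e_m) = \pm t^{-\nu_m} \omega_{q[2]}$. We already know that
$\val \omega_{q[2]} = F_{q[2]}$, from $(C_{i-1,m-1})$ if $i > 1$ and from
\eqref{eq:bottom} if $i = 1$. So the solutions $g_{rm}$ of $(C_{rm})$ form a
translate of $t^{d_{rm}} \cO^\times$ if $r \le m$, and a translate of
$t^{d_{rm}} \cO$ if $r > m$, where
\[
d_{rm} = F_{q[1]} - F_{q[2]} + \nu_m .
\]

In particular, every partial solution extends to a full one, and this lies in
$Y$ by Proposition \ref{th:equations}. So all the entries that occur lie in
$t^{\lambda_n} \cO$, and we may reduce modulo $t^N$. The inequality in
$(C_{rm})$ then becomes a solvable linear system of constant rank in the
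coefficients of $g_{rm}$, depending algebraically on the earlier entries. Its
solutions form an affine bundle of rank $N - d_{rm}$, in which equality is a
non-empty open condition. By induction, $Z_F$ is non-empty and irreducible of
dimension $n^2 N - \sum d_{rm}$.

For $r > m$ we have $d_{rm} = \nu_m - \mu_m$. Along the diagonal
$m - r = k \ge 0$, the sum of the $d_{rm}$ telescopes to
\[
F_{n-k,0,k} - F_{0,n-k,k} + \nu_{k+1} + \dots + \nu_n
= \lambda_{k+1} + \dots + \lambda_n .
\]
Adding these contributions gives the stated dimension.
\end{proof}

\subsection{The components}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Section \ref{se:reduce} we may work in $Y$. Let $F$ run over the finitely
many hives with boundary $\lambda, \mu, \chi$, and put
$Y_F = \{ g \in Y : H(g) = F \}$. These sets cover $Y$ by
Proposition \ref{th:isahive}. Each is a union of orbits, so
Lemma \ref{th:generic} gives
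\[
Y_F \subset \overline{Z_F}.
\]
Thus the closed sets $\overline{Z_F}$ cover $Y$. By
Proposition \ref{th:irreducible} they are irreducible and of equal dimension.
They are distinct, because the $Z_F$ are non-empty, disjoint and locally
closed. Hence they are exactly the irreducible components of $Y$.

The points of $\overline{Z_F}$ which lie on no other component form a dense
open subset of $\overline{Z_F}$. Such a point cannot lie in $Y_{F'}$ for
$F' \ne F$, so it lies in $Y_F$. Therefore the generic value of $H$ on
$\overline{Z_F}$ is $F$, and $\overline{Y_F} = \overline{Z_F}$.
\end{proof}

\subsection{Two consequences}
The fibres of $Y \to X$ have dimension $n^2 N - n \sum_m \lambda_m$. So
Proposition \ref{th:irreducible} shows that every component of the convolution
fibre $X$ has dimension
\[
\sum_{m=1}^n (n-m)(\lambda_m + \mu_m - \nu_m)
= \langle \rho, \lambda + \mu - \nu \rangle,
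\qquad \rho = (n-1, \dots, 1, 0).
\]
This is the equidimensionality theorem of \cite{H}. If we now bring in
geometric Satake, then Theorem \ref{th:main} shows that the number of hives
with boundary $\lambda, \mu, \chi$ is
$\dim (V_\lambda \otimes V_\mu \otimes V_\chi)^G$, which is the rule of
\cite{KTW}. Both results were inputs to the proof in \cite{K}.

\end{document}
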